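\documentclass[aps,prd,preprint,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}

\begin{document}

\title{The collapse of DM and DE perturbations at nonzero sound speed in the DBI non-canonical scalar field scenario}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the spherical collapse of cold dark matter (DM) and Dirac-Born-Infeld (DBI) dark energy (DE), keeping the pressure gradient that the top-hat model omits. The warp factor $f$ and the potential $V$ are general, with $V-1/f$ nonincreasing along the motion. Inside the horizon the sound speed acts through $\varepsilon=(\bar c_sk/aH)^2$, where $k$ measures the curvature of the density peak. For analytic peaks and small enough $\varepsilon$, we construct the solution of the nonlinear two-fluid equations near the centre up to the singularity. We prove that pressure delays the collapse, and we give the leading corrections to the collapse time and to the threshold $\delta_c$ as quadratures. They scale with the halo mass as $M^{-2/3}$. In a dust era they have closed forms, with $\delta_c\simeq1.686\,(1+8.45\times10^{-5}\,\Omega\varepsilon)$, where $\Omega$ is the DBI fraction of the density. We also prove that the limit of zero sound speed is singular. However small the sound speed is, the two fluids separate: the central DM density diverges as $(t_c-t)^{-2}$, while the central DE density diverges only as $(t_c-t)^{-1}$.
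\end{abstract}

\maketitle

\section{Introduction}

The expansion of the Universe is accelerating \cite{Riess,Perlmutter}, and the dark energy (DE) behind it has not been identified. A cosmological constant is the simplest option, but its small value is unexplained, and many models replace it by a scalar field \cite{Copeland}. A canonical field stays smooth inside the horizon. In $k$-essence \cite{AMS} the sound speed can be far below that of light, so DE can fall into dark matter (DM) halos. The Dirac-Born-Infeld (DBI) field, which describes a brane in a warped background \cite{ST}, is of this kind. It has been studied as DE in \cite{MY,AKL}.

The usual tool for nonlinear growth is the spherical collapse model \cite{GG}. At zero sound speed DM and DE move together, and each shell evolves as a closed universe \cite{Creminelli,SV}. At nonzero sound speed the problem is a system of partial differential equations, which has mainly been treated numerically. Basse et al.\ \cite{Basse} coupled a DM top hat to linearized DE and found a mass-dependent threshold. Batista et al.\ \cite{Batista} evolved smooth profiles, and relativistic computations appear in \cite{RB,Lazy}. Recently Gao et al.\ \cite{Gao1,Gao2} simulated the full $k$-essence fluid equations up to DE contrasts of order ten, and found that the density dependence of the local sound speed must be kept.

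On the analytic side, a Jeans term was added to the spherical model of a Chaplygin gas in \cite{Bilic}, and the weakening of its pressure after turnaround was used in \cite{Abdullah} to estimate which scales collapse. Guo, Had\v zi\'c and Jang \cite{GHJ} proved dust-like collapse for a single polytropic gas whose profile is very flat at the centre. We know of no analytic control of the collapse of DM and DE with a pressure gradient.

Collapse in the DBI model was studied by Fahimi et al.\ \cite{Fahimi} and, with a varying sound speed, by Rezazadeh et al.\ \cite{Source}. The latter took an anti-de Sitter (AdS) warp factor and a quartic potential. They found $c_{\rm eff}\simeq c_s\ll1$, and on this basis integrated top-hat equations in which DM and DE share one velocity.

In the present paper we drop both the top hat and the common velocity. We prove that the centre of a density peak collapses in finite time, and we compute how the sound speed changes the collapse time and the threshold. We also show that a common velocity cannot persist: the DE fraction at the centre tends to zero at collapse. The proof works because the DBI sound speed falls as the density rises, so that the centre can be studied in a shrinking region that neither matter nor sound can enter.

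Section \ref{sec:model} sets up the model and Sec.\ \ref{sec:linear} treats linear growth. The nonlinear results are proved in Sec.\ \ref{sec:collapse} and summarized, with their limitations, in Sec.\ \ref{sec:concl}.

\section{DBI dark energy model}
\label{sec:model}

We consider Einstein gravity with pressureless DM and the Lagrangian
\begin{equation}
\mathcal L=f^{-1}(\phi)\left[1-\sqrt{1-2f(\phi)X}\right]-V(\phi),\qquad X=-\tfrac12\partial_\alpha\phi\,\partial^\alpha\phi .
\end{equation}
The sound speed is $c_s=1/\gamma=\sqrt{1-2fX}$. In terms of $U=V-1/f$ and $\mu_d=\gamma/f$,
\begin{equation}
\rho_d=\mu_d+U,\qquad p_d=-\frac1{f^2\mu_d}-U,\qquad c_s=\frac1{f\mu_d}.
\label{eos}
\end{equation}
A bar will denote a background value. Comparing a perturbed region with the background at equal $\phi$ gives, for any amplitude,
\begin{equation}
c_{\rm eff}^2\equiv\frac{p_d-\bar p_d}{\rho_d-\bar\rho_d}=c_s\bar c_s=\bar c_s^2\,\frac{\bar\mu_d}{\mu_d}.
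\label{ceff}
\end{equation}
This is the DBI form of a relation known for the Chaplygin gas \cite{Fernandes}. The equality $c_{\rm eff}\simeq\bar c_s$ therefore holds only while $\mu_d\simeq\bar\mu_d$.

Define $T$ by $dT=\pm\sqrt f\,d\phi$, with $T$ increasing in time, and put $u_\alpha=-\partial_\alpha T$. Then $u_\alpha u^\alpha=c_s^2-1$ and $\mathcal L=-c_s/f-U$. The field equation and the gradient of this normalization read
\begin{equation}
\nabla_\alpha(\mu_du^\alpha)=-U_{,T}+c_s^2\mu_d(\ln f)_{,T},\qquad
u^\beta\nabla_\beta u_\alpha=\tfrac12\partial_\alpha c_s^2 .
\end{equation}
For a perturbation of comoving wave number $k$, we take the usual limit $c_s\ll1$, $aH/k\ll1$, keeping the ratio
\begin{equation}
\varepsilon=\left(\frac{\bar c_sk}{aH}\right)^2 .
\end{equation}
In this limit $u^\alpha$ is the four-velocity and $T$ is cosmic time up to a constant, so $f$ and $U$ become given functions of $t$.

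We use units with $4\pi G/3=1$ and write $\mu_m=\rho_m$, $S=-\dot U$, $\iota_m=0$ and $\iota_d=1$. For $i=m,d$, in physical coordinates,
\begin{align}
\partial_t\mu_i+\nabla\cdot(\mu_i\mathbf v_i)&=\iota_iS,\nonumber\\
(\partial_t+\mathbf v_i\cdot\nabla)\mathbf v_i&=-\nabla\Phi+\tfrac12\iota_i\nabla c_s^2,\label{system}\\
\nabla^2\Phi&=3(\mu_m+\mu_d-2U),\nonumber
\end{align}
with $c_s=1/(f\mu_d)$. This is the DBI case of the small sound speed equations of \cite{Gao1,Gao2}. The collapse results below are statements about Eqs.\ (\ref{system}). The flat background obeys $H^2=2(\bar\mu_m+\bar\mu_d+U)$, and $m_m=a^3\bar\mu_m$ is a positive constant. We assume:
\begin{itemize}
\item[(A1)] $f>0$ and $U$ are smooth for $t>0$, with $S\ge0$ and $\bar\mu_d>0$.
\item[(A2)] The expansion starts in a dust era: as $t\to0$, $a\propto t^{2/3}$ and $S=O(t^{-p})$ for some $p<3$.
\end{itemize}

The model of \cite{Source} has $f=f_0/\phi^4$ and $V=\lambda\phi^4/4$. There $T=\sqrt{f_0}/\phi=t+t_*$ and $U\propto T^{-4}$, with a positive coefficient when $\lambda f_0>4$, so both assumptions hold. As in mimetic cosmology \cite{CMV}, $a^{3/2}$ obeys the linear equation $(a^{3/2})^{\cdot\cdot}=\frac92Ua^{3/2}$. Writing $\frac92U=\omega^2/T^4$, its solution is
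\begin{equation}
a^{3/2}\propto T\sinh\left[\omega\left(t_*^{-1}-T^{-1}\right)\right].
\end{equation}

In the notation of \cite{Source}, the values $\tilde\lambda=8.2$, $\Omega_{m_0}=0.27$ and $\tilde\phi=1$ give $\gamma=1+0.14\tilde f_0$ today. For $\tilde f_0=10^4$ and $k=0.2\,h\,{\rm Mpc}^{-1}$, this means $\bar c_s^2\simeq5\times10^{-7}$ but $\varepsilon\simeq0.18$. The top-hat equations keep terms of order $c_s^2$ and omit the force of order $\varepsilon$, which is the one we study.

\section{Linear perturbation theory}
\label{sec:linear}

Let $\delta_i=\delta\mu_i/\bar\mu_i$, $\theta_i=\nabla\cdot\delta\mathbf v_i$ and $\bar m_d=a^3\bar\mu_d$. For one Fourier mode, Eqs.\ (\ref{system}) give
\begin{align}
&\dot\delta_m=-\theta_m,\qquad(\bar m_d\delta_d)^{\cdot}=-\bar m_d\theta_d,\nonumber\\
&\dot\theta_i+2H\theta_i=-3(\bar\mu_m\delta_m+\bar\mu_d\delta_d)+\iota_i\frac{\bar c_s^2k^2}{a^2}\delta_d .
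\end{align}
Introduce $\bar W=a^2(\theta_d-\theta_m)/3$ and $\bar K=2a^2(\bar\mu_m\delta_m+\bar\mu_d\delta_d-H\theta_m/3)$. Using $\dot H=-3(\bar\mu_m+\bar\mu_d)$, we obtain
\begin{equation}
\dot{\bar W}=\tfrac13k^2\bar c_s^2\delta_d,\qquad
\dot{\bar K}=-6\bar\mu_d\bar W,\qquad
(a^3\dot\delta_m)^{\cdot}=\tfrac32a\bar K .
\label{lin}
\end{equation}
Without pressure, the growing mode has $\bar W=0$, $\bar K=K_0$, $\delta_m=K_0D$ and $\delta_d=K_0D_d$, where \cite{SV}
\begin{equation}
D(t)=\frac32\int_0^t\mathcal G(t',t)\,dt',\qquad
\mathcal G(t',t)=a(t')\int_{t'}^t\frac{dt''}{a^3},\qquad
D_d=\frac1{\bar m_d}\int_0^t\bar m_d\dot D\,dt' .
\end{equation}

We start in this mode at a time $t_{\rm in}>0$. Iterating Eqs.\ (\ref{lin}) once gives $\bar K=K_0(1-\bar J)+O(k^4)$ and
\begin{equation}
\delta_m=K_0D\left[1-\langle\bar J\rangle_L+O(k^4)\right],\qquad
\bar J(t)=2k^2\int_{t_{\rm in}}^tdt'\,\bar\mu_d\int_{t_{\rm in}}^{t'}dt''\,\bar c_s^2D_d .
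\label{dlin}
\end{equation}
Here $\bar J=0$ before $t_{\rm in}$, and $\langle\cdot\rangle_L$ is the average over $0<t'<t$ with weight $\mathcal G(t',t)$.

The mode solutions are entire in $k^2$ and grow at most exponentially in $|k|$. The corresponding series in $-\nabla^2$ therefore converges at the centre of an analytic profile that is wide compared with the sound horizon. So Eq.\ (\ref{dlin}) also holds for the central value of such a profile, with $k^2=-\nabla^2\delta_m/\delta_m$ evaluated initially at the centre in comoving coordinates.

As an explicit case, take a dust era with $U=0$ and constant $f$. It approximates the model of \cite{Source} at early times. The fraction $\Omega=\bar\mu_d/(\bar\mu_m+\bar\mu_d)$ is constant, $D=D_d=\frac35(aH)^{-2}$, $\bar\mu_d=2\Omega/(9t^2)$ and $\varepsilon\propto t^{14/3}$. The weight is proportional to $t'^{2/3}(1/t'-1/t)$. For $t_{\rm in}\to0$ we find
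\begin{equation}
\bar J=\frac6{595}\,\Omega\varepsilon,\qquad
\langle\bar J\rangle_L=\frac5{152}\,\bar J=\frac3{9044}\,\Omega\varepsilon .
\label{lindust}
\end{equation}

\section{Spherical collapse in the DBI model}
\label{sec:collapse}

In spherical symmetry we write $\mathbf v_i=h_i\mathbf r$, $x=k^2r^2$ and $N=x\partial_x$. Let $\mathcal A$ be the average over the enclosed ball, so that $\mathcal Ax^n=3x^n/(2n+3)$. Equations (\ref{system}) become
\begin{align}
\partial_t\mu_i+2h_iN\mu_i+\mu_i(3+2N)h_i&=\iota_iS,\nonumber\\
\partial_th_i+2h_iNh_i+h_i^2&=2U-\mathcal A(\mu_m+\mu_d)+\iota_ik^2\partial_xc_s^2 .
\label{sph}
\end{align}
The size of the perturbation now appears only in the last term. For a fixed model and a fixed profile shape, the mass scales as $M\propto k^{-3}$, and we use $k^2$ as the small parameter.

Without the last term the fluids move together \cite{Creminelli}. A shell with comoving label $q$ has radius $qR(t;K)$, where $K=K(q)$ and
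\begin{equation}
2R\ddot R+\dot R^2+K=6UR^2 .
\label{R}
\end{equation}
The growing mode is the solution with $Y=(R/a)^{3/2}$ given by $Y=1-\frac34K\int_0^t\mathcal G\,Y^{-1/3}dt'$. By (A2) this is a contraction for small $t$, and $R$ is analytic in $K$. The mean densities inside the shell are $m_m/R^3$ and $\hat\mu=m/R^3$, with $\dot m=SR^3$ and $m(0)=\bar m_d(0)$. The mean linear contrast is $KD$.

We take this solution as initial data for Eqs.\ (\ref{sph}) at $t_{\rm in}$, and add one assumption:
\begin{itemize}
\item[(A3)] $K(q)=K_0(1-k^2q^2/10+\dots)$ is a fixed function of $k^2q^2$, analytic near zero, with $K_0>0$. The pressureless centre, $R(t)=R(t;K_0)$, collapses at a finite time $t_0>t_{\rm in}$.
\end{itemize}
The factor $1/10$ makes $k^2=-\nabla^2\delta_m/\delta_m$ at the centre, as in Sec.\ \ref{sec:linear}. Any nondegenerate analytic maximum can be written in this way. Near $t_0$ we have $R^3\simeq\frac92\mathcal M(t_0-t)^2$, where $\mathcal M=m_m+m(t_0)$.

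Let $\chi=-\partial_K\ln R$. Differentiating Eq.\ (\ref{R}) and the continuity equation with respect to $K$ gives
\begin{equation}
(R^3\dot\chi)^{\cdot}=R\left(K_0\chi+\tfrac12\right),\qquad
\partial_K\ln\hat\mu=\frac3m\int_0^tm\dot\chi\,dt' .
\label{chi}
\end{equation}
Both $\chi$ and $R^3\dot\chi$ vanish at $t=0$. Hence $\dot\chi>0$ and $0<\partial_K\ln\hat\mu\le3\chi$. Since $R/(t_0-t)$ is integrable, Gronwall's inequality bounds $R^3\dot\chi$, so $\chi=O(1/(t_0-t))$.

Now restore the pressure. Let $P_i$, $H_i$ and $C$ be the central values of $\mu_i$, $h_i$ and $c_s$. Define $R_i$ by $\dot R_i=H_iR_i$ and $R_i(t_{\rm in})=R(t_{\rm in})$. At $x=0$, Eqs.\ (\ref{sph}) give $P_i=m_i/R_i^3$ and
\begin{equation}
\dot m_d=SR_d^3,\qquad
\ddot R_i=(2U-P_m-P_d+\iota_i\Pi)R_i,\qquad
\Pi=k^2\partial_xc_s^2\big|_{x=0}.
\label{centre}
\end{equation}
Introduce
\begin{equation}
Q=\frac{R_d}{R_m},\qquad W=R_m\dot R_d-R_d\dot R_m,\qquad
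\mathcal K=R_m^2\left[2(P_m+P_d+U)-H_m^2\right].
\end{equation}
Direct differentiation yields the exact relations
\begin{equation}
\dot W=R_mR_d\Pi,\quad
\dot Q=\frac W{R_m^2},\quad
\dot{\mathcal K}=-\frac{6P_dW}Q,\quad
2R_m\ddot R_m+\dot R_m^2+\mathcal K=6UR_m^2 .
\label{exact}
\end{equation}

On the pressureless solution the local density is $\mu_d=(1+\frac23N)\hat\mu$, and $x=k^2q^2R^2$. Thus $\partial_x\ln\mu_d=-K_0\,\partial_K\ln\hat\mu/(6R^2)$ at the centre. Evaluated on that solution, $R^2\Pi=k^2\dot w$, where
\begin{equation}
w(t)=\frac{K_0}3\int_{t_{\rm in}}^t\hat c^{\,2}\,\partial_K\ln\hat\mu\,dt',\qquad\hat c=\frac1{f\hat\mu}.
\label{w}
\end{equation}
We have $\dot w>0$, and $w(t_0)$ is finite. Equations (\ref{exact}) are not closed, because $\Pi$ involves the neighbouring shells. Our first task is to control it.

\subsection{Evolution up to the singularity}
\label{sec:proof}

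\emph{The basic estimate.} Choose a rate $\Theta(t)>0$ and a clock $ds=\Theta\,dt$, and denote $d/ds$ by a prime. Write $\mu_i=P_ie^{\ell_i}$ and $h_i=H_i+\Theta\eta_i$, so that $\ell_i$ and $\eta_i$ vanish at $x=0$. Put
\begin{equation}
y_i=-\frac{H_i}\Theta,\quad E_i=\frac{P_i}{\Theta^2},\quad E=E_m+E_d,\quad
g=\frac{\Theta'}\Theta,\quad\alpha=\frac S{\Theta P_d}.
\end{equation}
Subtracting the central equations from Eqs.\ (\ref{sph}) gives
\begin{align}
\ell_i'={}&2(y_i-\eta_i)N\ell_i-(3+2N)\eta_i+\iota_i\alpha(e^{-\ell_i}-1),\nonumber\\
\eta_i'={}&2(y_i-\eta_i)N\eta_i+(2y_i-g)\eta_i-\eta_i^2-\sum_jE_j\mathcal A(e^{\ell_j}-1)
+\iota_i\frac{k^2C^2}{\Theta^2}\left[\partial_xe^{-2\ell_d}\right]_+ ,
\label{le}
\end{align}
where $[\,\cdot\,]_+$ removes the constant term.

We expand in powers of $x$, with coefficients $\ell_{i,n}$ and $\eta_{i,n}$. At first we discard all powers above $x^{n_*}$, with $n_*\ge2$. This leaves a finite system of ordinary differential equations. All constants below are independent of $n_*$.

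As in the abstract Cauchy-Kovalevskaya theory \cite{Nishida}, we use a shrinking radius $\varrho$, with $\varrho'=-\kappa\varrho$. Define
\begin{equation}
z_n=\max_i\max\left\{|\ell_{i,n}|,\tfrac{10}3|\eta_{i,n}|\right\},\quad
Z=\sum_{n\ge1}z_n\varrho^n,\quad Z_1=\sum_{n\ge1}nz_n\varrho^n,\quad
\beta=\frac{k^2C^2}{\Theta^2\varrho}.
\end{equation}
Derivatives of $z_n$ and $Z$ mean upper right derivatives. Let $y_*=\max_iy_i$.

Consider first the linear terms of Eqs.\ (\ref{le}) that contain neither $\alpha$ nor $k^2$. If the maximum in $z_n$ is attained by an $\ell$ component, they contribute at most $[2ny_*+\frac3{10}(2n+3)]z_n$ to $z_n'$. If it is attained by an $\eta$ component, they contribute at most $[2ny_*+2y_*-g+10E/(2n+3)]z_n$. Both are bounded by $n(2y_*+b)z_n$, where
\begin{equation}
b=\max\left\{\tfrac32,\;2y_*-g+2E\right\}.
\end{equation}

For the other terms we use the norm $\|\sum a_nx^n\|=\sum|a_n|\varrho^n$. It is submultiplicative, and neither $\mathcal A$ nor truncation increases it. For $Z\le1$, each of $\eta_iN\ell_i$, $\eta_iN\eta_i$, $\eta_i^2$ and $e^{\ell_i}-1-\ell_i$ has norm at most $ZZ_1$. Also $\|e^{-\ell_d}-1\|\le2Z_1$ and $\|\partial_xe^{-2\ell_d}\|\le2e^2Z_1/\varrho$. Summing over $n$, we obtain for $Z\le1$
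\begin{equation}
Z'\le\left[2y_*+b-\kappa+c_0(1+E)(Z+\alpha+\beta)\right]Z_1,\qquad
|\Pi|\le2\Theta^2\beta Z,
\label{master}
\end{equation}
where $c_0$ is an absolute constant. The second bound follows from $\Pi=-2k^2C^2\ell_{d,1}$.

\emph{Times before $t_0$.} Fix $t_2<t_0$ and take $\Theta=1$. Choose a compact neighbourhood of the pressureless central trajectory on $[t_{\rm in},t_2]$, with $P_i>0$. Take $\kappa$ so large that the bracket in Eq.\ (\ref{master}) is negative there whenever $Z,\beta\le1$. The data are analytic in $x$ and independent of $k$, so we can choose the initial radius to make $Z\le1/2$. Then $\beta=O(k^2)$, and for small $k$ the quantity $Z$ cannot increase.

It follows that $\Pi=O(k^2)$. By Eq.\ (\ref{centre}) the central variables stay within $O(k^2)$ of their pressureless values, so they do not leave the neighbourhood. The $n=1$ coefficients obey linear equations whose coefficients and forcing change by $O(k^2)$, so they too change by $O(k^2)$. Hence, uniformly on $[t_{\rm in},t_2]$,
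\begin{equation}
\dot W=k^2\dot w+O(k^4),
\label{regular}
\end{equation}
and the central variables have first-order expansions with remainder $O(k^4)$. In particular $W$ increases and $Q\ge1$ on this interval.

\emph{The final stage.} During contraction we take $\Theta=-H_m$, $s=-\ln R_m$ and $\kappa=5$. With $\upsilon=2U/\Theta^2$, Eq.\ (\ref{centre}) gives
\begin{equation}
g=1+E-\upsilon,\qquad y_m=1,\qquad y_d=1-\frac W{R_mR_d\Theta}.
\end{equation}
Fix $\zeta_0\le1/8$ with $(3+6c_0)\zeta_0\le1$. We claim that, for large $s_1$ and then small $k$, the inequalities
\begin{equation}
0<W<1,\qquad Z,\ \alpha,\ |\upsilon|<\zeta_0,\qquad m_d<2m(t_0),\qquad t<t_0+1
\label{boot}
\end{equation}
hold for all $s\ge s_1$. Below, $c$ denotes constants independent of $s_1$ and $k$, while $c_1$ may depend on $s_1$ but not on $k$.

On the pressureless solution $E\to\frac12$, $E_m\to m_m/(2\mathcal M)$ and $\alpha,\upsilon\to0$. The previous step therefore gives Eq.\ (\ref{boot}) at $s_1$, along with $1\le Q(s_1)\le2$. Here we reduce the radius $\varrho(s_1)$, independently of $k$, so that $Z(s_1)\le\zeta_0/2$.

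Suppose Eq.\ (\ref{boot}) holds on an interval starting at $s_1$. Then $y_d\le1$ and $Q\ge1$, and
\begin{equation}
E'\le E(1-2E+2\upsilon+\alpha),\qquad E_m'=E_m(1-2E+2\upsilon).
\end{equation}
The first relation preserves $E\le\frac12+2\zeta_0$. Since $E\le E_m[1+2m(t_0)/m_m]$, the second preserves $E_m\ge m_m/[4m_m+8m(t_0)]$. Both bounds hold at $s_1$.

Now $\Theta^2=m_me^{3s}/E_m$ and $Q'=We^{2s}/\Theta$. Writing $\asymp$ for equality up to bounded positive factors, we get
\begin{equation}
\Theta\asymp e^{3s/2},\qquad Q'\asymp We^{s/2},\qquad R_d=Qe^{-s}\le ce^{-s/2}.
\label{rates}
\end{equation}
The mass $m_d$ is nondecreasing, so it is bounded below. Consequently
\begin{equation}
|\upsilon|,\ \alpha,\ m_d',\ C^2\le ce^{-3s},\qquad t'\le ce^{-3s/2}.
\label{decay}
\end{equation}
For large $s_1$ this strictly improves the bounds on $\alpha$, $\upsilon$, $m_d$ and $t$ in Eq.\ (\ref{boot}). We now fix $s_1$.

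Since $\varrho\propto e^{-5s}$, we have $\beta\le c_1k^2e^{-s}$, which is below $\zeta_0$ for small $k$. Also $y_*=1$ and $b\le\frac32+3\zeta_0$. The bracket in Eq.\ (\ref{master}) is then at most $-\frac32+(3+6c_0)\zeta_0<0$, so $Z\le\zeta_0/2$.

It remains to bound $W$. Equations (\ref{exact}), (\ref{master}) and (\ref{rates}) give
\begin{equation}
|W'|\le2R_mR_d\Theta\beta Z\le c_1k^2e^{-s}.
\label{Wtail}
\end{equation}
Thus $W\le c_1k^2<1$. By Eq.\ (\ref{regular}), $W(s_1)$ is at least a fixed positive multiple of $k^2$. We can therefore choose $s_2$, independent of $k$, such that the total change of $W$ after $s_2$ is less than $W(s_1)/2$. Up to $s_2$, Eq.\ (\ref{regular}) applies for small $k$ and $W$ increases. Hence $W\ge W(s_1)/2$ throughout.

No inequality in Eq.\ (\ref{boot}) can therefore be the first to fail. All variables are bounded on finite intervals of $s$, so the solution exists for all $s$. It has $W\asymp k^2$, and $t$ tends to a finite limit $t_c$.

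\emph{Removing the truncation.} Each coefficient and its time derivative are bounded on compact intervals, uniformly in $n_*$. By the Arzel\`a-Ascoli theorem and a diagonal argument, a subsequence converges to a solution of the full hierarchy with the same bounds. The bound on $Z$ makes the series converge for $|x|<\varrho$.

The right-hand sides of Eqs.\ (\ref{sph}) are analytic in the unknowns and contain one derivative in $x$. They are thus locally Lipschitz from functions analytic on one disc to functions analytic on a smaller disc, with a constant inversely proportional to the difference of the radii. For such equations the analytic solution is unique \cite{Nishida}.

In the final stage the boundary $r_b=\sqrt\varrho/k$ moves inward at the rate $\frac52\Theta r_b$. The fluids fall no faster than $(1+\zeta_0)\Theta r_b$, and the sound speed there is $O(\sqrt\beta)\,\Theta r_b$. So no characteristic enters the region. The same is true in the earlier stage for large $\kappa$. As usual in spherical collapse, the outer shells then have no influence as long as they do not cross into it.

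\emph{Behaviour at collapse.} The function $F=R_m^3\Theta^2=m_m/E_m$ lies between positive constants and satisfies
\begin{equation}
F'=-F+2m_m+2m_dQ^{-3}-4U(t)e^{-3s},\qquad
t'=\frac{e^{-3s/2}}{\sqrt F},\qquad m_d'=S(t)R_d^3\,t' .
\label{F}
\end{equation}
By Eq.\ (\ref{Wtail}), $W$ has a limit $W_c=k^2w(t_0)+o(k^2)>0$. By Eq.\ (\ref{rates}), $Q\asymp1+k^2e^{s/2}$, so $Q\to\infty$ and $F\to2m_m$. With $\tau=t_c-t$, this gives $R_m^3\simeq\frac92m_m\tau^2$. Integrating $\dot Q=W/R_m^2$ then gives $R_d^3\simeq6W_c^3\tau/m_m$.

We have proved the following. Under (A1)--(A3) there is $k_*>0$ such that, for $0<k<k_*$:

(i) The solution exists and is analytic near the centre until a finite time $t_c$.

(ii) As $t\to t_c$,
\begin{equation}
P_m\simeq\frac2{9\tau^2},\qquad P_d\simeq\frac{m_m\,m_d(t_c)}{6W_c^3\,\tau}.
\label{blowup}
\end{equation}
The DE fraction at the centre tends to zero, and by Eq.\ (\ref{ceff}) so does $c_{\rm eff}^2/\bar c_s^2$. At zero sound speed, by contrast, $P_d/P_m$ tends to $m(t_0)/m_m>0$.

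(iii) Throughout the final stage, with constants independent of $k$,
\begin{equation}
\frac{P_d}{P_m}\asymp\left(1+k^2P_m^{1/6}\right)^{-3}.
\label{cross}
\end{equation}

The mechanism is visible in Eq.\ (\ref{exact}). Pressure creates a small Wronskian $W$ and then becomes negligible, after which $W$ is almost conserved. Contraction amplifies the resulting relative motion without limit.

The proof is not special to the DBI law. Suppose $c_s^2$ is a smooth positive function of $t$ times $\mu_d^{-\nu}$; the DBI case is $\nu=2$. The pressure term is then $-2k^2C^2\Theta^{-2}e^{-\nu\ell_d}\partial_x\ell_d$, and $C^2\le ce^{-3\nu s/2}$. If $\nu>1/3$, we can take $\frac72<\kappa<3+\frac32\nu$ and a smaller $\zeta_0$. Then $\beta$ again decays exponentially, and (i)--(iii) follow as before.

\subsection{Spherical collapse parameters}

At a fixed time $t<t_0$, write $R_m=R(1+\xi)+O(k^4)$. Equations (\ref{exact}) and (\ref{regular}) give $\mathcal K=K_0(1-J)+O(k^4)$, with
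\begin{equation}
J(t)=\frac{6k^2}{K_0}\int_{t_{\rm in}}^t\hat\mu\,w\,dt',\qquad
(R^3\dot\xi)^{\cdot}=K_0R\left(\xi+\tfrac12J\right).
\label{xi}
\end{equation}
Both $J$ and $\xi$ vanish for $t\le t_{\rm in}$. Afterwards $J$, $\xi$ and $\dot\xi$ are positive. To first order, pressure therefore lowers the central DM density and postpones turnaround.

By Eq.\ (\ref{cross}), this expansion is not uniform up to collapse. We must show that it still determines $t_c$. Let $\Delta$ denote the difference from the pressureless solution at equal $s\ge s_1$. We have $0\le Q-1\le c_1k^2e^{s/2}$, and hence
\begin{equation}
|Q^{-3}-1|\le c_1k^2e^{s/2},\qquad
0\le R_d^3-R_m^3\le3R_d^2R_m(Q-1)\le c_1k^2e^{-3s/2}.
\end{equation}
Put $B=|\Delta t|+|\Delta m_d|+e^{-s/2}|\Delta F|$. Subtracting the two copies of Eq.\ (\ref{F}) gives
\begin{equation}
B'\le c_1\left(k^2+e^{-s/2}B\right),\qquad|\Delta t'|\le c_1e^{-s}B .
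\end{equation}
Since $B(s_1)=O(k^2)$, Gronwall's inequality yields $B\le c_1k^2(1+s)$. Therefore
\begin{equation}
\left|t_c-t_0-\Delta t(s)\right|\le c_1k^2(1+s)e^{-s}.
\end{equation}
At fixed $s$ we have $\Delta t=-\xi R/\dot R+O(k^4)$. Letting first $k\to0$ and then $s\to\infty$, we conclude that
\begin{equation}
t_c-t_0=\lim_{t\to t_0}\tfrac32(t_0-t)\,\xi+o(k^2).
\label{limit}
\end{equation}

To evaluate the limit, define $\Psi$ by
\begin{equation}
\Psi(t)=1+K_0\int_t^{t_0}\frac{dt'}{R^3(t')}\int_{t'}^{t_0}R\Psi\,dt'' .
\end{equation}
The kernel is positive and integrable at $t_0$, so iteration gives a unique solution, with $\Psi\ge1$. It satisfies $(R^3\dot\Psi)^{\cdot}=K_0R\Psi$, and $R^3\dot\Psi=O((t_0-t)^{5/3})$. From Eq.\ (\ref{xi}),
\begin{equation}
\left[R^3(\Psi\dot\xi-\xi\dot\Psi)\right]^{\cdot}=\tfrac12K_0R\Psi J .
\end{equation}
Now $J=O(1/(t_0-t))$, so the right side is integrable. The argument used for $\chi$ gives $\xi=O(1/(t_0-t))$. Hence $R^3\dot\xi$ tends to $\frac12K_0\int_0^{t_0}R\Psi J\,dt$. With $R^3\simeq\frac92\mathcal M(t_0-t)^2$, Eq.\ (\ref{limit}) becomes
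\begin{equation}
t_c=t_0+\frac{K_0}{6\mathcal M}\int_0^{t_0}R\Psi J\,dt+o(k^2).
\label{tc}
\end{equation}

The same steps apply to a change of $K_0$ at zero pressure, where $Q=1$ and $J$ is replaced by a constant. They give $dt_0/dK_0=-(6\mathcal M)^{-1}\int_0^{t_0}R\Psi\,dt$. The boundary terms at $t=0$ vanish because $\Psi=O(1/t)$ and $\chi=O(t^{2/3})$.

Let $K_c^{(0)}(t)$ be the amplitude that collapses at time $t$ without pressure, and let $\delta_c^{(0)}=K_c^{(0)}D$ be the corresponding threshold. Let $\langle\cdot\rangle$ be the average over $(0,t_0)$ with weight $R\Psi$. The threshold $\delta_c$ is the central linear contrast (\ref{dlin}) at $t_c$. We obtain
\begin{align}
K_0&=K_c^{(0)}(t_c)\left[1+\langle J\rangle+o(k^2)\right],\label{Kc}\\
\delta_c&=\delta_c^{(0)}(t_c)\left[1+\langle J\rangle-\langle\bar J\rangle_L+o(k^2)\right].\label{dc}
\end{align}
These formulas need only the background and the pressureless central solution. They make no expansion in the DE abundance or in either density contrast.

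In the dust era of Sec.\ \ref{sec:linear} the integrals are elementary. We let $t_{\rm in}\to0$ in the coefficients and choose units with $\mathcal M=K_0=1$. Then
\begin{equation}
R=1-\cos\psi,\qquad t=\psi-\sin\psi,\qquad t_0=2\pi,\qquad a^3=\tfrac92t^2 .
\end{equation}
Also $m=\Omega$, $\hat c=c_*R^3$ and $\bar c_s=c_*a^3$ for a constant $c_*$, so that $\varepsilon(t_0)=\frac12(18\pi^2)^{7/3}c_*^2k^2$. With $h=\dot R/R$, substitution shows that
\begin{equation}
\chi=1-\tfrac32th,\qquad\Psi=3+3(t_0-t)h,\qquad\dot w=c_*^2R^6\chi .
\end{equation}
Integrating Eq.\ (\ref{tc}) by parts twice, with $R\Psi=(R^3\dot\Psi)^{\cdot}$, gives the leading delay $\Omega c_*^2k^2I$, where
\begin{equation}
I=\int_0^{t_0}(\Psi-1)\chi R^6\,dt=3n_6-\tfrac92(2b_3-b_4).
\end{equation}
Here $n_p=\int_0^{t_0}R^p\,dt$ and $b_p=\int_0^{t_0}t(t_0-t)R^p\,dt$, and we used $\dot R^2=2/R-1$.

The first moments are $n_p=2^{-p}\pi\binom{2p+2}{p+1}$. For the second, multiply $(R^p)^{\cdot\cdot}=p(2p-3)R^{p-3}-p(p-1)R^{p-2}$ by $t(t_0-t)$ and integrate:
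\begin{equation}
(p-1)\,b_{p-2}=(2p-3)\,b_{p-3}+\frac{2n_p}p,\qquad b_0=\frac{4\pi^3}3 .
\end{equation}
This gives $b_3=\frac{35}6\pi^3+\frac{23023}{1440}\pi$ and $b_4=(9b_3+n_6/3)/5$, with $n_6=\frac{429}8\pi$. Therefore
\begin{equation}
I=\frac{260117}{1600}\pi-\frac{21}4\pi^3 .
\end{equation}
Since $\int_0^{t_0}R\Psi\,dt=18\pi$, we find $\langle J\rangle=A\,\Omega\varepsilon$, with $\varepsilon$ evaluated at collapse and
\begin{equation}
A=\frac{260117-8400\pi^2}{2400\,(18\pi^2)^{7/3}}\simeq4.162\times10^{-4}.
\end{equation}

The results of this subsection are the following.

(i) For every model and peak obeying (A1)--(A3), a small sound speed delays the collapse, by the positive amount (\ref{tc}). A larger initial amplitude (\ref{Kc}) is needed to collapse at a given time.

(ii) The threshold is given by Eq.\ (\ref{dc}). At this order it depends on the profile only through its central curvature, and the correction scales as $M^{-2/3}$.

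(iii) In the dust era, Eq.\ (\ref{lindust}) gives, to first order,
\begin{equation}
\frac{t_c}{t_0}=1+\frac32A\,\Omega\varepsilon,\qquad
\delta_c=\frac3{20}(12\pi)^{2/3}\left[1+\left(A-\frac3{9044}\right)\Omega\varepsilon\right].
\label{closed}
\end{equation}
Here $A-3/9044\simeq8.45\times10^{-5}$, so the threshold rises toward smaller masses.

\subsection{Mass function and halo number density}

This subsection is an estimate, since it relies on the Press-Schechter ansatz \cite{PS}. The number density of rare halos is governed by the factor $\exp[-K_c^2/(2\sigma_K^2)]$, where $K_c$ is the initial amplitude needed for collapse and $\sigma_K^2(M)$ is its variance. The variance is set by the initial conditions and does not depend on the pressure. By Eq.\ (\ref{Kc}), the factor is multiplied to leading order by
\begin{equation}
\exp\left[-\left(K_c^{(0)}/\sigma_K\right)^2\langle J\rangle\right]<1 .
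\end{equation}
For a Gaussian peak of comoving width $L$, one uses $k^2=3/L^2$. In the dust era about four fifths of $\langle J\rangle$ comes from the reduced linear growth and one fifth from the change of $\delta_c$. The two corrections must therefore be included together.

Equation (\ref{cross}) also bears on the DE contribution to the halo mass. The top-hat ratio of DE to DM is not the central ratio at the moment of collapse. For small $\varepsilon$, however, the separation becomes large only at overdensities of order $\varepsilon^{-6}$. At any fixed overdensity, such as the virial one, the central ratio changes only by $O(\varepsilon)$. Our result does not imply that virialized halos contain no DE.

\section{Conclusions}
\label{sec:concl}

We have treated the spherical collapse of DM and DBI dark energy with separate velocities and with the full nonlinear pressure gradient. For small sound speed we found that: (i) the centre of an analytic peak collapses in finite time; (ii) the collapse is later than at zero sound speed, and the shifts of the collapse time and of the threshold are given by Eqs.\ (\ref{tc}) and (\ref{dc}); (iii) in a dust era these shifts have the closed form (\ref{closed}); (iv) the fluids separate at the centre according to Eqs.\ (\ref{blowup}) and (\ref{cross}), and the effective sound speed falls far below its background value.

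These results show in what sense the top-hat treatment of \cite{Source} is valid. As $\varepsilon\to0$, the zero sound speed threshold is correct, with an error that we have computed at leading order. The DE fraction at the singularity is not recovered in that limit. The dust-era coefficients are small, which suggests that the shift of $\delta_c$ is negligible for clusters at the parameter values of \cite{Source}. It grows toward lower masses and larger sound speeds.

Our analysis has limits. It concerns the sub-horizon equations (\ref{system}), and the relativistic terms they omit can compete with our correction when $\Omega\varepsilon$ is very small. It describes the centre of a single-stream spherical flow, and we have not computed $k_*$. The sign of the delay is general, but we have established the sign of the shift in $\delta_c$ only in the dust era. Finally, the proof does not cover a sound speed that is independent of density.

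\begin{thebibliography}{99}
\bibitem{Riess} A. G. Riess et al., Astron. J. \textbf{116}, 1009 (1998).
\bibitem{Perlmutter} S. Perlmutter et al., Astrophys. J. \textbf{517}, 565 (1999).
\bibitem{Copeland} E. J. Copeland, M. Sami, and S. Tsujikawa, Int. J. Mod. Phys. D \textbf{15}, 1753 (2006).
\bibitem{AMS} C. Armendariz-Picon, V. Mukhanov, and P. J. Steinhardt, Phys. Rev. Lett. \textbf{85}, 4438 (2000).
\bibitem{ST} E. Silverstein and D. Tong, Phys. Rev. D \textbf{70}, 103505 (2004).
\bibitem{MY} J. Martin and M. Yamaguchi, Phys. Rev. D \textbf{77}, 123508 (2008).
\bibitem{AKL} C. Ahn, C. Kim, and E. V. Linder, Phys. Lett. B \textbf{684}, 181 (2010).
\bibitem{GG} J. E. Gunn and J. R. Gott, Astrophys. J. \textbf{176}, 1 (1972).
\bibitem{Creminelli} P. Creminelli, G. D'Amico, J. Nore\~na, L. Senatore, and F. Vernizzi, JCAP \textbf{03} (2010) 027, arXiv:0911.2701.
\bibitem{SV} E. Sefusatti and F. Vernizzi, JCAP \textbf{03} (2011) 047, arXiv:1101.1026.
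\bibitem{Basse} T. Basse, O. E. Bj\ae lde, and Y. Y. Y. Wong, JCAP \textbf{10} (2011) 038, arXiv:1009.0010.
\bibitem{Batista} R. C. Batista, H. P. de Oliveira, and L. R. W. Abramo, JCAP \textbf{02} (2023) 037, arXiv:2210.14769.
\bibitem{RB} M. P. Rajvanshi and J. S. Bagla, arXiv:2003.07647.
\bibitem{Lazy} K. Kainulainen, E. D. Schiappacasse, L. Tenhu, and O. V\"ais\"anen, arXiv:2610.09625.
\bibitem{Gao1} Y. Gao, B. Li, J. Wang, and C. M. Baugh, arXiv:2611.26461.
\bibitem{Gao2} Y. Gao, B. Li, J. Wang, and C. M. Baugh, arXiv:2611.26460.
\bibitem{Bilic} N. Bili\'c, R. J. Lindebaum, G. B. Tupper, and R. D. Viollier, arXiv:astro-ph/0307214.
\bibitem{Abdullah} A. Abdullah, A. A. El-Zant, and A. Ellithi, arXiv:2108.03260.
\bibitem{GHJ} Y. Guo, M. Had\v zi\'c, and J. Jang, arXiv:1811.01616.
\bibitem{Fahimi} K. Fahimi, K. Karami, S. Asadzadeh, and K. Rezazadeh, arXiv:1805.03069.
\bibitem{Source} K. Rezazadeh, S. Asadzadeh, K. Fahimi, K. Karami, and A. Mehrabi, arXiv:2001.07920.
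\bibitem{Fernandes} R. A. A. Fernandes et al., arXiv:1110.6205.
\bibitem{CMV} A. H. Chamseddine, V. Mukhanov, and A. Vikman, JCAP \textbf{06} (2014) 017, arXiv:1403.3961.
\bibitem{Nishida} T. Nishida, J. Differential Geom. \textbf{12}, 629 (1977).
\bibitem{PS} W. H. Press and P. Schechter, Astrophys. J. \textbf{187}, 425 (1974).
\end{thebibliography}

\end{document}
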